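# Target patterns from large defects: the sharp decay threshold and the selected frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study target patterns of the planar viscous eikonal equation with a defect $\varepsilon g$. Every nonzero defect $g\ge0$ with $g=o((\log|x|)^{-2})$ generates a unique target pattern for every $\varepsilon>0$, with no symmetry assumption. This rate is optimal: some smooth positive $g=O((\log|x|)^{-2})$ generates no target pattern for any $\varepsilon>0$. We also determine the frequency as $\varepsilon\to0$, up to a factor $1+o(1)$, for a class containing all nonnegative $g=O(|x|^{-2})$. For inverse-square tails it is an explicit multiple of $e^{-c/\sqrt\varepsilon}$. This corrects the frequency formula stated in [1].

## 1. Introduction

Let $b,\varepsilon>0$ and $\lambda=b\varepsilon$. A *defect* is a locally Hölder continuous function $g:\mathbb R^2\to\mathbb R$ that tends to $0$ at infinity. Solutions $\Phi=\phi(x)-\Omega t$ of $\Phi_t=\Delta\Phi-b|\nabla\Phi|^2-\varepsilon g$ satisfy
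$$\Delta\phi-b|\nabla\phi|^2-\varepsilon g+\Omega=0\quad\text{in }\mathbb R^2. \tag{1}$$
A *target pattern* is a solution $(\phi,\Omega)$ with $\phi\in C^2$ such that, for some $k>0$,
$$\nabla\phi(x)-k\hat x\to0\quad\text{as }|x|\to\infty,\qquad \hat x=x/|x|.$$
We write $\bar g(r)$ for the mean of $g$ on $\{|x|=r\}$ and $\gamma$ for Euler's constant, and set
$$M(r)=\frac1{2\pi}\int_{B_r}g,\qquad E=\kappa^2=-\inf\operatorname{spec}(-\Delta-\lambda g),\qquad c_0=2e^{-\gamma}>1 ,$$
with $\kappa\ge0$.

### Previous results

*Existence.* Kollár and Scheel [2] constructed target patterns for radial, strongly localized defects. Jaramillo and Venkataramani [3] treated non-radial defects with $(1+|x|)^\sigma g\in L^2$ for some $\sigma>1$. This corresponds to decay $|x|^{-m}$ with $m>2$, and they also allow nonlocal coupling. The main theorem of Jaramillo [1] covers small $\varepsilon$ and positive radial defects in a weighted $H^2$ space, with decay $|x|^{-m}$, $1<m\le2$. That paper asks for the exact level of localization needed, and reports from simulations that $m\le1$ gives no target patterns.

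*Frequency.* The Hopf–Cole transform identifies $b\Omega$ with $E$. Simon [4] proved $\log E\sim-4\pi/(\lambda\int g)$ when $\int g>0$, under a moment condition. Behrndt, Siegl and Weber [5] recently obtained this law for integrable potentials with no moment condition; see also [6]. The prefactor is known for well-localized potentials [3, 7].

For non-integrable tails, Ekholm, Enblom and Kovařík [8] proved $E\asymp\lambda^{2/(2-m)}$ for $1<m<2$ on two-dimensional regular trees and for the associated radial operators. They exclude $m=2$. For radial spiral waves of the complex Ginzburg–Landau equation, where an inverse-square tail arises, a sharp wavenumber formula was proved in [9].

### New results

For $|x|>2$ put
$$D(x)=\int_1^{|x|/2}\Big(\operatorname*{osc}_{B(x,\rho)}g\Big)^{1/2}\,\frac{d\rho}{\rho}.$$
Then $D(x)\to0$ at infinity whenever $g=o((\log|x|)^{-2})$. By dominated convergence, the same holds for every defect with $|\nabla g|=O(1/|x|)$.

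**Theorem 1 (existence and uniqueness).** *Let $g$ be a defect such that either*

*(a) $g=o((\log|x|)^{-2})$, or more generally $D(x)\to0$; or*

*(b) $g$ is radial.*

*Then (1) has a target pattern if and only if $E>0$. It is unique up to an additive constant, and $\Omega=E/b$, $k=\kappa/b$.*

*If $\liminf_{r\to\infty}M(r)>0$, in particular if $0\le g\not\equiv0$, the pattern exists for every $\varepsilon>0$, and $\Omega$ is real analytic in $\varepsilon>0$.*

*In case (b), for large $r$,*
$$\Big|\phi'(r)+\frac1b\frac{d}{dr}\log K_0(\kappa r)\Big|\le\varepsilon\int_r^\infty e^{-\kappa(s-r)/2}|g(s)|\,ds. \tag{2}$$

**Theorem 2 (optimality).** *There is a smooth $g$ with $0<g(x)\le C(\log(2+|x|))^{-2}$ for which (1) has no target pattern for any $b,\varepsilon>0$. More precisely, (1) has exactly one solution with $\phi\to+\infty$, up to an additive constant. For this solution $|\nabla\phi|$ has no limit along the positive $x_1$-axis.*

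For $0\le g\not\equiv0$, let $R=R(\lambda)$ be the first zero of the solution of
$$y''+\frac{y'}r+\lambda\bar g\,y=0,\qquad y(0)=1,\quad y'(0)=0 .$$
Also put $G(x,x')=\log\dfrac{\max(|x|,|x'|)}{|x-x'|}$.

**Theorem 3 (frequency).** *Let $0\le g\not\equiv0$ be a defect.*

*(i) For all $\lambda>0$ and all $r$ with $M(r)>0$,*
$$\kappa\ \ge\ \frac{c_0}{R}\ \ge\ \frac{c_0}{r}\exp\Big(-\frac1{\lambda M(r)}\Big).$$

*(ii) Assume one of the following, and define $\beta$ accordingly.*

- *(I) $\int g=\infty$ and $|x|^2g(x)=o(M(|x|))$. Put $\beta=0$.*
- *(F) $\int g<\infty$ and $g=O(|x|^{-2})$. Put $\beta=(\int g)^{-2}\iint G(x,x')g(x)g(x')\,dx\,dx'$.*

*Then, as $\lambda\to0$,*
$$E=(1+o(1))\,\frac{4e^{-2\gamma+2\beta}}{R(\lambda)^2}.$$

Every nonzero $g\ge0$ with $g=O(|x|^{-2})$ satisfies (I) or (F). Tails comparable to $|x|^{-2}(\log|x|)^p$, $p\ge-1$, satisfy (I). In case (I) the non-radial part of $g$ does not affect even the prefactor.

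**Corollary 4 (inverse-square tails).** *Let $g\ge0$ be a defect with $g=O(|x|^{-2})$ and $M(r)=A\log r+A_0+o(1)$, where $A>0$. Then*
$$\Omega=(1+o(1))\,\frac{4e^{-2\gamma}}{b}\,e^{2A_0/A}\exp\Big(-\frac{\pi}{\sqrt{Ab\varepsilon}}\Big)\qquad(\varepsilon\to0).$$

For example, $g=A/(1+|x|^2)$ has $A_0=0$.

To my knowledge, Theorem 1(a), Theorem 2, Theorem 3(ii) beyond well-localized potentials, and Corollary 4 are new. The spectral reduction and the radial case use classical arguments. So does the next statement, which refines the power law of [8] and completes the picture.

**Proposition 5 (slower tails).** *Let $g=(A(\hat x)+o(1))|x|^{-m}$ be a defect, with $0<m<2$, $A$ continuous and $\max A>0$. Then, as $\varepsilon\to0$,*
$$b\Omega\sim e_*\,(b\varepsilon)^{2/(2-m)},\qquad e_*=-\inf\operatorname{spec}\big(-\Delta-A(\hat x)|x|^{-m}\big)\in(0,\infty).$$

**Corrections to [1].** Theorem 1(iv) of [1] states that $\Omega=4C(\varepsilon)e^{-2\gamma}e^{-c/\varepsilon}$, with $c>0$ determined by a core part of $g$. With $C(\varepsilon)$ bounded, this fails for every positive defect of infinite mass, because Theorem 3(i) then gives $\varepsilon\log\Omega\to0$. For the tails of Proposition 5 the frequency is not small beyond all orders. Also, by Theorem 1, target patterns do exist for $0<m\le1$.

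## 2. Preliminaries

We use the following standard facts.

- For a defect, $-\Delta-\lambda g$ has essential spectrum $[0,\infty)$. If $E>0$, then $-E$ is a simple isolated eigenvalue, analytic in $\lambda$. It has a positive eigenfunction in $H^2\cap C^2$, which tends to $0$ at infinity [10, Chs. XII–XIII].
- Every positive solution of $\Delta h=\kappa^2h$ on $\mathbb R^2$, $\kappa>0$, has the form $h(z)=\int_{S^1}e^{\kappa z\cdot\omega}d\sigma(\omega)$ for a finite positive measure $\sigma$ [11].
- The modified Bessel functions satisfy $I_0\ge1$, $I_0(t)\ge ce^t(1+t)^{-1/2}$ and $K_0\le-K_0'\le1/t$. Moreover $K_0(t)\sim\sqrt{\pi/2t}\,e^{-t}$ at infinity, and $K_0(t)+\log t\to\log c_0$ as $t\to0$. In particular $K_0(t)\ge\log(c_0/t)$.
- The kernel of $(-\Delta+\kappa^2)^{-1}$ is $\frac1{2\pi}K_0(\kappa|x-x'|)$. The mean of $K_0(\kappa|x-x'|)$ over the angle of $x'$ is $I_0(\kappa\min(|x|,|x'|))\,K_0(\kappa\max(|x|,|x'|))$.

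**Lemma 6.** *If $E>0$, then (1) has exactly one solution with $\phi\to+\infty$, up to an additive constant. It is $\phi=u/b$, $\Omega=E/b$, where $u=-\log\psi$ and $\psi$ is the ground state. Moreover*
$$u(x)=\kappa|x|+o(|x|). \tag{3}$$
*If a target pattern exists, then $E>0$ and the pattern is this solution. If $\liminf_{r\to\infty} M(r)>0$, then $E>0$ for all $\lambda>0$.*

*Proof.* With $\psi=e^{-b\phi}$, equation (1) reads $\Delta\psi=(b\Omega-\lambda g)\psi$. So the ground state gives a solution when $E>0$. For any solution and any $f\in C_c^\infty$,
$$\int|\nabla f|^2+(b\Omega-\lambda g)f^2=\int\psi^2|\nabla(f/\psi)|^2\ge0,$$
so $b\Omega\ge E$.

Suppose $\Omega>0$ and $\phi\to+\infty$. Outside a large disc, compare $\psi$ with multiples of $K_0((\sqrt{b\Omega}\pm\eta)|x|)$, for small $\eta>0$. The maximum principle gives $-\log\psi=\sqrt{b\Omega}\,|x|+o(|x|)$. Thus $\psi$ is an $L^2$ eigenfunction and $b\Omega\le E$. Hence $b\Omega=E$ and $\psi$ is the ground state.

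The condition $\Omega>0$ is automatic if $E>0$. For a target pattern, $\phi\to+\infty$, and averaging (1) over distant unit discs gives $\Omega=bk^2>0$.

Finally, suppose $M\ge c>0$ on $[r_1,\infty)$. Let $f$ equal $1$ on $B_{r_1}$, equal $\log(S/r)/\log(S/r_1)$ for $r_1<r<S$, and vanish outside $B_S$. Then $\int gf^2=2\pi\int M\,(-f^2)'\,dr\ge2\pi c$, while $\int|\nabla f|^2\to0$ as $S\to\infty$. So $E>0$. ∎

Until the end of Section 4, $\lambda$ is fixed, $E>0$, and constants may depend on $\lambda$ and $g$. Since $g$ is bounded, Harnack's inequality gives
$$|u(x)-u(z)|\le C(1+|x-z|). \tag{4}$$
Choose $r_0$ so that $n=\sqrt{\kappa^2-\lambda g}$ is defined and lies in $[\kappa/2,2\kappa]$ outside $B_{r_0}$. The next lemma says that, up to logarithmic errors, $u$ behaves like a distance function for the metric $n|dx|$.

**Lemma 7.** *Let $\rho\ge1$ and let $B=B(x,3\rho)$ be disjoint from $B_{r_0}$.*

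*(a) Some $z$ with $|z-x|=\rho$ satisfies $u(x)-u(z)\ge\rho\inf_Bn-C\log(1+\rho)$.*

*(b) Every $z$ with $|z-x|\le\rho$ satisfies $u(x)-u(z)\le|x-z|\sup_Bn+C\log(1+\rho)$.*

*Proof.* (a) Let $a=\inf_Bn$, so that $\Delta\psi\ge a^2\psi$ in $B$. Comparison with $I_0(a|\cdot-x|)$ gives $\psi(x)\le\max_{\partial B(x,\rho)}\psi/I_0(a\rho)$. Take logarithms.

(b) Let $a=\sup_Bn$ and $s=|x-z|$. By (4) we may assume $s>1$. The annulus $1<|\cdot-z|<s+1$ lies in $B$, and $\Delta\psi\le a^2\psi$ there. The function
$$w=K_0(a|\cdot-z|)-K_0(a(s+1))$$
satisfies $\Delta w\ge a^2w$ and vanishes on the outer circle. By (4), $\psi\ge c\,\psi(z)w$ on the inner circle, hence on the whole annulus. Since $K_0(a(s+1))\le e^{-a}K_0(as)$, we get $\psi(x)\ge c'\psi(z)s^{-1/2}e^{-as}$. ∎

## 3. Proof of Theorem 1

By Lemma 6, it remains to prove that $\nabla u-\kappa\hat x\to0$ when $E>0$, and to prove (2).

### Case (a)

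We follow a direction of steepest descent of $u$ through dyadic scales and bound how much it turns. The square-root Dini sum that appears is familiar from the regularity theory of almost minimizing curves; see, for example, [12].

Let $|x_i|\to\infty$ and $\hat x_i\to e$. It suffices to show that $\nabla u(x_i)\to\kappa e$ along a subsequence. By (4) and interior elliptic estimates, a subsequence of $\psi(x_i+\cdot)/\psi(x_i)$ converges in $C^1_{\rm loc}$ to a positive solution of $\Delta h=\kappa^2h$ with $h(0)=1$. Write
$$h(z)=\int_{S^1}e^{\kappa z\cdot\omega}\,d\sigma(\omega),$$
where $\sigma$ is a probability measure. Then $\nabla u(x_i)\to-\kappa\int\omega\,d\sigma$. So it is enough to show that every $\omega_0\in\operatorname{supp}\sigma$ equals $-e$.

**Step 1: a descending chain.** Fix such an $\omega_0$ and $\eta\in(0,1)$. As $\rho\to\infty$ we have $\rho^{-1}\log h(\rho\omega_0)\to\kappa$. Choose $\rho_0\ge1$ so large that, with $\rho_j=2^j\rho_0$,
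$$\log h(\rho_0\omega_0)>(\kappa-\eta)\rho_0,\qquad\sum_{j\ge0}\Big(\frac{\log(1+\rho_j)}{\rho_j}\Big)^{1/2}<\eta .$$

Let $x=x_i$ with $i$ large, and let $J$ be the largest integer with $40\rho_J\le|x|$. Put $z_{-1}=x$ and $z_0=x+\rho_0\omega_0$. For $1\le j\le J$, let $z_j=z_{j-1}+\rho_j\omega_j$, $|\omega_j|=1$, be given by Lemma 7(a) with centre $z_{j-1}$ and radius $\rho_j$. Note that $|z_{j-1}-x|<\rho_j$. Set
$$\eta_j=\operatorname*{osc}_{B(x,10\rho_j)}g+\frac{\log(1+\rho_j)}{\rho_j}+\eta\,\mathbf 1_{\{j=0\}} .$$
Constants below do not depend on $\eta$, $\rho_0$, $i$ or $j$. For $0\le j\le J$,
$$u(z_{j-1})-u(z_j)\ge(n(x)-C\eta_j)\rho_j. \tag{5}$$
For $j=0$ this follows from the choice of $\rho_0$, and for $j\ge1$ from Lemma 7(a).

**Step 2: the chain turns slowly.** For $0\le j<J$, apply Lemma 7(a) at $z_j$ with radius $2\rho_j$, and Lemma 7(b) at $z_{j-1}$ with radius $3\rho_j$. The discs involved lie in $B(x,10\rho_j)$, so
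$$u(z_j)-u(z_{j+1})\ge2(n(x)-C\eta_j)\rho_j,$$
$$u(z_{j-1})-u(z_{j+1})\le\big(n(x)|\omega_j+2\omega_{j+1}|+C\eta_j\big)\rho_j .$$
Together with (5), these give $|\omega_j+2\omega_{j+1}|\ge3-C\eta_j$. Since $|\omega_j+2\omega_{j+1}|^2=9-2|\omega_j-\omega_{j+1}|^2$, it follows that $|\omega_j-\omega_{j+1}|\le C\sqrt{\eta_j}$.

The oscillation is nondecreasing in the radius, and $20\rho_J\le|x|/2$. Summing therefore gives
$$|\omega_0-\omega_J|\le C\big(D(x)+\sqrt\eta\,\big). \tag{6}$$

**Step 3: the last step points inward.** As $i\to\infty$, we have $n(x)\to\kappa$ and $\sum_{j\le J}\eta_j\rho_j=o(|x|)$. Summing (5) and using (3),
$$|x|-|z_J|\ge\sum_{j\le J}\rho_j-o(|x|).$$
On the other hand, $|z_J|\ge z_J\cdot\hat x=|x|+\sum_{j\le J}\rho_j\,\omega_j\cdot\hat x$. Hence
$$\sum_{j\le J}\rho_j(1+\omega_j\cdot\hat x)\le o(|x|).$$
All terms are nonnegative and $\rho_J>|x|/80$, so $\omega_J\to-e$. Now (6) gives $|\omega_0+e|\le C\sqrt\eta$. Since $\eta$ is arbitrary, $\omega_0=-e$.

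### Case (b)

The ground state is radial because it is simple. Let $K(r)=K_0(\kappa r)$ and $W=r(\psi'K-\psi K')$. Then $W'=-\lambda rg\psi K$. Also $W\to0$ at infinity, because $\psi$ and $\psi'$ are bounded. Therefore
$$u'(r)+\frac{K'(r)}{K(r)}=-\frac{W}{r\psi K}=-\lambda\int_r^\infty g(s)\,\frac{s\psi(s)K(s)}{r\psi(r)K(r)}\,ds .$$
For $r\ge r_0$ the function $r\psi'$ is increasing. Since $\psi\to0$, it follows that $\psi$ is decreasing there. For $s\ge2/\kappa$ we have $(\log(sK))'\le-\kappa/2$. These two facts give (2), and (2) implies $u'\to\kappa$. ∎

## 4. Proof of Theorem 2

We place thin spiral lanes in the plane, on which $n$ is smaller by a relative amount of order $\delta$. A descending chain must follow a lane that turns by a small multiple of $\sqrt\delta$ per dyadic scale. With $\delta=(\log X)^{-2}$ and about $\log X$ scales, the total turn is of order one.

### Construction

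Identify $\mathbb R^2$ with $\mathbb C$. For $j\ge4$ put
$$L_j=j!,\qquad X_j=e^{L_j},\qquad\delta_j=L_j^{-2},\qquad\ell_j=L_j^3 .$$
Let $(a_j)$ be a sequence in $\{1,\frac12,\frac13,\dots\}$ that takes each value infinitely often. Define $\Gamma_j(0)=X_j$ and
$$\Gamma_j(\rho)=X_j-\rho\exp\Big(\mathrm i\,\frac{a_j}{L_j}\log\frac{X_j}{\rho}\Big),\qquad0<\rho\le X_j .$$
This curve joins $X_j$ to $0$, and
$$|\Gamma_j(\rho)-X_j|=\rho,\qquad|\Gamma_j'|=(1+a_j^2\delta_j)^{1/2}.$$
Let $\Sigma_j$ be the union of the curve and its reflection in the real axis.

Choose smooth functions $0\le\chi_j\le1$, even in $x_2$, equal to $1$ within distance $3\ell_j$ of $\Sigma_j$ and to $0$ at distance at least $4\ell_j$. Mollifying indicator functions at unit scale makes each derivative bounded uniformly in $j$. Set
$$g=e^{-|x|^2}+\sum_{j\ge4}\delta_j\chi_j .$$
This function is smooth, positive and even in $x_2$. Since $\operatorname{supp}\chi_j\subset B_{3X_j}$ and $\sum_{i\ge j}\delta_i\le2\delta_j$, we have $g\le C(\log(2+|x|))^{-2}$.

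Fix any $\lambda>0$. By Lemma 6, $E>0$, and $u/b$ is the only solution tending to $+\infty$. Put $v=u/\kappa$, which is even in $x_2$, and $s=\lambda/(2\kappa^2)$.

Choose $a\in\{1,\frac12,\dots\}$ with $a^2<s/2$. Let $j\to\infty$ through the indices with $a_j=a$, and drop the index $j$. All error terms below are uniform. On $\{|x|\ge\sqrt X/2\}$ the earlier $\chi_i$ vanish and the later ones contribute $o(\delta)$. On this set, therefore,
$$n/\kappa=1-s\delta\chi+o(\delta). \tag{7}$$
Also $\log(1+\ell)=o(\delta\ell)$. Call a point *near* if its distance to $\Sigma$ is at most $\sqrt X$.

### Step 1: an upper bound at near points

We claim that if $z$ is near and $\rho=|z-X|\ge X^{2/3}$, then
$$v(X)-v(z)\le\big(1-s\delta+\tfrac12a^2\delta+o(\delta)\big)\rho. \tag{8}$$

By symmetry we may assume $|z-\Gamma(\rho')|\le\sqrt X$ for some $\rho'$. Then $|\rho-\rho'|\le\sqrt X$. Let $\rho''=\min(\rho',X-\sqrt X)$. The arc $\Gamma([0,\rho''])$ lies in $\{|x|\ge\sqrt X\}$ and has length $\rho''(1+a^2\delta)^{1/2}$.

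Starting from $X$, cut this arc into pieces of length $\ell$ and one shorter remainder. By Lemma 7(b) and (7), $v$ drops by at most $(1-s\delta+o(\delta))\ell$ across each full piece. The last full piece ends within $O(\sqrt X)$ of $z$. By (4), the remaining change in $v$ is $O(\sqrt X)=o(\delta\rho)$. This proves (8).

### Step 2: a descending chain

Put $z_0=X$. While $|z_i|>\sqrt X$, let $z_{i+1}$ be given by Lemma 7(a) with centre $z_i$ and radius $\ell$. By (7),
$$v(z_i)-v(z_{i+1})\ge\begin{cases}(1-s\delta-o(\delta))\,\ell&\text{always},\\ (1-o(\delta))\,\ell&\text{if $z_i$ is not near.}\end{cases} \tag{9}$$
Since $v$ is bounded below, the chain stops at some $z_N$ with $|z_N|\le\sqrt X$. This point is near, because $0\in\Sigma$.

### Step 3: the chain meets the lanes at every scale

Suppose $z_i$ is near and $\rho=|z_i-X|\ge X^{2/3}$. We claim that some earlier point of the chain is near and lies in the annulus $\rho/4\le|z-X|\le\rho/2$.

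We have $i\ge\rho/\ell$, and at least $\rho/(4\ell)-1$ earlier points lie in that annulus. If none of them were near, summing (9) would give
$$v(X)-v(z_i)\ge\big(1-s\delta+\tfrac14s\delta-o(\delta)\big)\rho .$$
This contradicts (8), because $a^2<s/2$.

### Step 4: conclusion

Apply Step 3 repeatedly, starting from $z_N$. We obtain a near chain point $z$ whose distance $\rho=|z-X|$ lies in $[\frac14X^{2/3},X^{2/3})$. The definition of $\Gamma$ and (9) give
$$X-z=\rho\,(e^{\pm \mathrm ia/3}+o(1)),\qquad v(X)-v(z)\ge(1-o(1))\rho .$$
Lemma 7(b), with centre $X+\rho$ and radius $2\rho$, gives
$$v(X+\rho)-v(z)\le|X+\rho-z|+o(\rho)=(2\cos(a/6)+o(1))\rho .$$
Subtracting,
$$\frac{v(X+\rho)-v(X)}{\rho}\le2\cos(a/6)-1+o(1), \tag{10}$$
where $2\cos(a/6)-1<1$.

By symmetry, $|\nabla v|=|\partial_1v|$ on the real axis. Suppose this had a limit as $x_1\to+\infty$. By continuity, $\partial_1v$ would have a limit too, and by (3) that limit would be $1$. This contradicts (10). By Lemma 6 there is no target pattern. ∎

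## 5. Proof of Theorem 3

We regard $y$ as a radial function on $\mathbb R^2$. It solves the Volterra equation
$$y(r)=1-\lambda\int_0^r\log(r/s)\,\bar g(s)y(s)\,s\,ds,$$
so $y\to1$ locally uniformly as $\lambda\to0$. Up to its first zero, $y$ is nonincreasing and concave in $\log r$, and
$$-ry'(r)=\frac\lambda{2\pi}\int_{B_r}gy\ \ge\ \lambda M(r)y(r).$$
By concavity, $R$ is finite and
$$\log(R/r)\le\frac1{\lambda M(r)}\qquad\text{whenever }M(r)>0. \tag{11}$$
Integrating the formula for $y'$ gives, for $|x|\le\rho\le R$,
$$y(x)=y(\rho)+\frac\lambda{2\pi}\int_{B_\rho}\log\frac{\rho}{\max(|x|,|x'|)}\,g(x')y(x')\,dx'. \tag{12}$$
Here $g$ may be replaced by $\bar g$.

### Part (i)

Let $\kappa_0=c_0/R$ and $w=(-\Delta+\kappa_0^2)^{-1}(\lambda\bar gy\mathbf 1_{B_R})$, a radial function in $H^2$. The angular mean of $K_0(\kappa_0|x-x'|)$ is at least $\log(R/\max(|x|,|x'|))$. So (12) with $\rho=R$ shows that $w\ge y$ on $B_R$. Hence
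$$\int|\nabla w|^2+\kappa_0^2w^2=\lambda\int_{B_R}\bar gyw\le\lambda\int\bar gw^2=\lambda\int gw^2 .$$
Thus $\kappa\ge\kappa_0$. The second inequality is (11).

### Part (ii)

All limits are as $\lambda\to0$, and constants no longer depend on $\lambda$. Put $\rho=1/\kappa$. Since $\kappa^2\le\lambda\|g\|_\infty$, we have $\rho\to\infty$. By (i) and (11), $\rho<R$ and $\lambda M(\rho)\le1/\log c_0$.

**Step 1: the defect is negligible at scale $\rho$.** For fixed $a\in(0,1]$,
$$\tau(a):=\lambda\rho^2\sup_{|x|\ge a\rho}g\ \longrightarrow\ 0. \tag{13}$$
In case (F), $\tau(a)\le C\lambda/a^2$. In case (I), $rM'(r)=r^2\bar g(r)=o(M(r))$, so $M(r)/r^2$ is eventually decreasing. For $|x|\ge a\rho$ this gives $g(x)\le o(1)M(a\rho)/(a\rho)^2$. Hence $\tau(a)\le o(1)\lambda M(\rho)/a^2\to0$.

**Step 2: an exact identity.** Let $Y=y/(-\rho y'(\rho))$ and define
$$d\mu=\frac\lambda{2\pi}\,g\psi\,dx,\qquad d\nu=\frac\lambda{2\pi}\,gY\mathbf 1_{B_\rho}\,dx .$$
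Then $\nu$ is a probability measure. Normalize $\psi$ so that $\mu$ is one too. The eigenvalue equation gives $\psi=\int K_0(\kappa|\cdot-x|)\,d\mu(x)$, so $\int\psi=2\pi\rho^2$. Therefore
$$\mu\{|x|\ge a\rho\}\le\tau(a)\to0. \tag{14}$$

By definition, $\int\psi\,d\nu=\int_{B_\rho}Y\,d\mu$. Insert the formula for $\psi$ on the left and (12) on the right:
$$\mu(B_\rho)\,Y(\rho)=\iint\Big[K_0(\kappa|x-x'|)-\log_+\frac{\rho}{\max(|x|,|x'|)}\Big]d\mu(x)\,d\nu(x'). \tag{15}$$
For $|x'|\le\rho$ the bracket equals $\log c_0+G(x,x')+H(\kappa x,\kappa x')$, where
$$H(\xi,\xi')=K_0(|\xi-\xi'|)+\log\frac{|\xi-\xi'|}{c_0}-\log_+|\xi| .$$
The function $H$ is bounded on $\mathbb R^2\times B_1$ and tends to $0$ at $(0,0)$.

**Step 3: the integrals of $G$ and $H$.** Let $dm=|x|^{-2}dx$. If $x'/x=e^{t+\mathrm i\theta}$, then
$$dm(x')=dt\,d\theta,\qquad G(x,x')=-\log|1-e^{-|t|+\mathrm i\theta}| .$$
So $G(x,\cdot)$ lies in $L^1(dm)\cap L^2(dm)$, with norms independent of $x\neq0$. Write $d\nu=f\,dm$, where
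$$f=\frac{|x|^2g\,y\,\mathbf 1_{B_\rho}}{\int_{B_\rho}gy}.$$
We show that in both cases
$$\iint G\,d\mu\,d\nu\to\beta,\qquad\nu\{|x|\ge a\rho\}\to0\quad(0<a\le1). \tag{16}$$

*Case (I).* Since $y$ is nonincreasing, $f(x)\le|x|^2g(x)/(2\pi M(|x|))$ wherever $M(|x|)>0$. This bound is independent of $\lambda$ and small for large $|x|$. On any fixed disc $f\to0$ uniformly, because $\int_{B_\rho}gy\to\infty$. So $\|f\|_\infty\to0$. Now (16) follows from
$$\Big|\int G(x,\cdot)\,d\nu\Big|\le C\|f\|_\infty,\qquad\nu\{|x|\ge a\rho\}\le2\pi\|f\|_\infty\log(1/a).$$

*Case (F).* Let $d\nu_0=g\,dx/\int g=f_0\,dm$. Then $f_0\in L^1(dm)\cap L^\infty$. By dominated convergence, $f\to f_0$ in $L^1(dm)$ and in $L^2(dm)$. This gives the second claim in (16). It also shows that $\int G(x,\cdot)\,d\nu$ converges uniformly in $x$ to the bounded function $\int G(x,\cdot)\,d\nu_0$. So it suffices to prove that $\mu\to\nu_0$ in total variation.

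Since $0\le-K_0'(t)\le1/t$,
$$K_0(\kappa|x-x'|)-K_0(\kappa|x'|)\le\log_+\frac{|x'|}{|x-x'|}\le|G(x,x')| .$$
Integrate against $d\mu(x')$ and use $d\mu\le C\lambda\|\psi\|_\infty\,dm$. This gives $\|\psi\|_\infty\le\psi(0)+C\lambda\|\psi\|_\infty$. Thus $\psi/\psi(0)$ is uniformly bounded for small $\lambda$, and its Laplacian is $O(\lambda)$. By elliptic estimates and Liouville's theorem, $\psi/\psi(0)\to1$ locally uniformly. Dominated convergence gives $\mu\to\nu_0$, which proves (16).

By (14), (16) and the properties of $H$, we have $\iint H(\kappa x,\kappa x')\,d\mu\,d\nu\to0$ and $\mu(B_\rho)\to1$. So (15) yields
$$Y(\rho)\to\log c_0+\beta .$$

**Step 4: locating the zero.** Let $Z(t)=Y(\rho e^t)$ for $0\le t\le T:=\log(R/\rho)$. This function is concave, with $Z'(0)=-1$ and $Z(T)=0$. Hence $T\le Z(0)=O(1)$. By (13),
$$|Z''|=\lambda\rho^2e^{2t}\,\bar g(\rho e^t)\,Z\le e^{2T}\tau(1)Z(0)\to0 .$$
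Thus $0=Z(T)=Z(0)-T+o(1)$. This says that $\log(\kappa R)\to\log c_0+\beta$, as required. ∎

## 6. The explicit laws

In both statements Theorem 1(a) applies, so it suffices to compute $E=b\Omega$.

**Proof of Corollary 4.** Hypothesis (I) holds. Put
$$\alpha=\sqrt{\lambda A},\qquad t_0=-A_0/A,\qquad T_0=t_0+\frac{\pi}{2\alpha},\qquad T=\log R .$$
By Theorem 3 we must show that $T=T_0+o(1)$. Note that $T\to\infty$. Let
$$p(t)=y(e^t),\qquad q(t)=\cos\big(\alpha(t-t_0)_+\big),\qquad N(t)=M(e^t)-A(t-t_0)_+ .$$
The function $N$ is bounded, is independent of $\lambda$, and tends to $0$ as $t\to\pm\infty$. The Wronskian $W=p'q-pq'$ satisfies $W'=-\lambda N'pq$ and $W(-\infty)=0$. At $S=\min(T,T_0)$ the product $pq$ vanishes, so integration by parts gives
$$W(S)=\lambda\int_{-\infty}^SN\,(pq)'\,dt .$$
Here $-(pq)'\,dt$ is a probability measure on $(-\infty,S]$. Its mass on any fixed half-line $(-\infty,t_1]$ is $1-p(t_1)q(t_1)$, which tends to $0$. Hence $W(S)=o(\alpha^2)$.

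Suppose $T\le T_0$. Concavity gives $|p'(T)|\ge p(0)/T\ge c\alpha$. Also $q(T)=\sin(\alpha(T_0-T))\ge\frac2\pi\alpha(T_0-T)$. Since $W(T)=p'(T)q(T)$, we get $T_0-T=o(1)$.

Suppose $T>T_0$. Then $W(T_0)=\alpha p(T_0)$, so $p(T_0)=o(\alpha)$. Concavity gives $|p'(T_0)|\ge(p(0)-p(T_0))/T_0\ge c\alpha$, and then $T-T_0\le p(T_0)/|p'(T_0)|=o(1)$. ∎

**Proof of Proposition 5.** Let $L=\lambda^{-1/(2-m)}$, $g_L(x)=L^mg(Lx)$ and $g_\infty=A(\hat x)|x|^{-m}$. By scaling,
$$L^2E=-\inf\operatorname{spec}(-\Delta-g_L).$$
We have $|g_L|\le C|x|^{-m}$. As $L\to\infty$, $g_L\to g_\infty$ uniformly on $\{|x|\ge1\}$ and in $L^p(B_1)$ for $1<p<2/m$. The Hölder and Sobolev inequalities give
$$\Big|\int(g_L-g_\infty)f^2\Big|\le o(1)\|f\|_{H^1}^2 .$$
Since $|x|^{-m}\in L^p+L^\infty$ with $p>1$, it is form bounded relative to $-\Delta$ with relative bound zero. So $e_*<\infty$, and normalized almost-minimizers of the quadratic forms are bounded in $H^1$, uniformly in $L\le\infty$. Therefore $L^2E\to e_*$.

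Finally, take a nonzero test function supported in a sector where $A>0$, and dilate it by a large factor $t$. Its Dirichlet integral is unchanged, while its potential term grows like $t^{2-m}$. So $e_*>0$. ∎
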